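\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Dg}{\Delta_\gamma}
\newcommand{\divg}{\operatorname{div}_\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Symmetry and its failure for the Ornstein-Uhlenbeck operator]
{Symmetry of monotone solutions, and its failure, for the Ornstein-Uhlenbeck operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a weak solution of $\Dg u+f(u)=0$ on an abstract Wiener space is one-dimensional if it has finite Dirichlet energy and is monotone along a Cameron--Martin direction. The nonlinearity is any Borel function such that $f(u)$ is locally square integrable. This answers a question of Cesaroni, Novaga and Valdinoci. In $\R^n$ the energy condition can be replaced by $u\in L^2_\gamma$ under a one-sided bound on $f$, and the exponent $2$ is optimal in both statements. For general smooth $f$, no growth condition on $u$ weaker than boundedness suffices: we construct monotone solutions of arbitrarily slow growth which are not one-dimensional.
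\end{abstract}

\maketitle

\section{Introduction}

De Giorgi's conjecture \cite{DG} predicts that, for $n\le 8$, a bounded solution of $\Delta u=u^3-u$ in $\R^n$ which increases in one direction has flat level sets. It was established for $n=2$ in \cite{GG}, for $n=3$ in \cite{AC}, and for $n\le8$ in \cite{S} under a condition on the limits of $u$. A proof without this condition has been announced in \cite{O}. The statement is false for $n\ge9$, see \cite{DKW}.

This paper concerns the Gaussian version of the problem,
\begin{equation}\label{ou}
\Dg u+f(u)=0,
\end{equation}
where $\Dg=\Delta-\langle x,\nabla\rangle$ is the Ornstein-Uhlenbeck operator. Cesaroni, Novaga and Valdinoci \cite{CNV} showed that, for locally Lipschitz $f$, bounded strictly monotone solutions of \eqref{ou} are one-dimensional in every $\R^n$. They obtained the same conclusion in an abstract Wiener space $(X,\gamma,H)$, assuming in addition that $u\in C^1(X)$, that all the derivatives $\partial_i\partial_ju$ are continuous, and that $[\nabla u,w]$ has positive infimum on every ball for some $w\in H$. In infinite dimensions these assumptions exclude most one-dimensional solutions, which are discontinuous. The remark closing \cite[Section 3]{CNV} asks whether every bounded weak solution with $[\nabla u,w]>0$ has the form $U(\hat h)$, where $\hat h$ is the measurable linear functional associated with some $h\in H$.

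Our first result gives a positive answer. It requires neither boundedness, nor strict monotonicity, nor continuity of $f$. The notation is recalled in Section \ref{secnot}. Given a Borel function $f:\R\to\R$, we call $u\in W^{1,2}(X)$ a \emph{weak solution} of \eqref{ou} if $f(u)$ is square integrable on compact sets and
\begin{equation}\label{weak}
\int_X[\nabla u,\nabla\varphi]\,d\gamma=\int_X f(u)\varphi\,d\gamma
\end{equation}
for all $\varphi\in W^{1,2}(X)$ vanishing outside a compact set. The condition on $f(u)$ is automatic when $f$ is locally bounded and $u$ is bounded or continuous.

\begin{theorem}\label{main}
Let $(X,\gamma,H)$ be an abstract Wiener space, of finite or infinite dimension, let $f:\R\to\R$ be a Borel function, and let $u\in W^{1,2}(X)$ be a weak solution of \eqref{ou}. Assume that, for some $w\in H$,
\begin{equation}\label{mono}
[\nabla u,w]\ge0\quad\text{a.e.},\qquad [\nabla u,w]\not\equiv0 .
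\end{equation}
Then there are a unit vector $h\in H$ and a nondecreasing $U\in C^1(\R)$ such that
\begin{equation}\label{oned}
u=U(\hat h)\quad\text{a.e.}
\end{equation}
If $u$ is continuous, there is $\omega\in X^*$ such that $u(x)=U(\langle\omega,x\rangle)$ for all $x\in X$.
\end{theorem}

\begin{corollary}\label{cor}
If $f$ is locally Lipschitz, every bounded weak solution satisfying \eqref{mono} has the form \eqref{oned}, where $U''-tU'+f(U)=0$ and $U'>0$ in $\R$.
\end{corollary}

For strictly monotone solutions in $\R^n$ and regular $f$, symmetry under an energy condition is known. Cesaroni, Novaga and Pinamonti \cite{CNP} treat solutions of finite energy. Farina, Novaga and Pinamonti \cite{FNP} assume $f\in C^1$ and
\begin{equation}\label{quad}
\int_{B_R}|\nabla u|^2\,d\gamma\le CR^2\qquad\text{for large }R.
\end{equation}
Both papers allow more general drifts. In the Wiener space, the method of \cite{CNV} was extended in \cite{NPS} to smooth bounded solutions of fractional equations.

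The geometric counterpart of these results is the flatness of entire self-shrinking graphs. It was proved in \cite{EH} under a polynomial growth condition, which Wang \cite{W} later removed. One may therefore ask how much growth of $u$ itself can be allowed in \eqref{ou}. Under a one-sided bound on $f$ the answer is as follows.

\begin{theorem}\label{Ltwo}
Let $f:\R\to\R$ be a Borel function such that
\begin{equation}\label{flog}
sf(s)\le C\big(1+s^2\log(2+s^2)\big)\qquad\text{for all }s\in\R.
\end{equation}
Then every solution $u\in C^2(\R^n)\cap L^2_\gamma(\R^n)$ of \eqref{ou} satisfying \eqref{mono} is one-dimensional.
\end{theorem}

The exponent $2$ cannot be lowered in either theorem. For $n\ge2$, a direct computation shows that
\[
u(x)=\exp\Big(x_n+\frac{x_1^2}{4}-\frac32\Big)\qquad\text{solves}\qquad \Dg u+u\log u=0 .
\]
Here $f(s)=s\log|s|$ satisfies \eqref{flog}, $\partial_nu>0$, and $u$ and all its derivatives lie in $L^p_\gamma$ for every $p<2$. Yet $u$ is not one-dimensional.

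Since the theorem of \cite{CNV} holds for all locally Lipschitz $f$, one might expect \eqref{flog} to be superfluous, at least for solutions of polynomial growth. This is false.

\begin{theorem}\label{counter}
Let $n\ge2$, let $G:[0,\infty)\to(0,\infty)$ be nondecreasing, and set $G_\infty=\sup G\in(0,+\infty]$. There exist $f\in C^\infty((-\infty,G_\infty))$ and a solution $u\in C^\infty(\R^n)$ of \eqref{ou} such that
\[
0<u(x)<G(|x|)\quad\text{and}\quad \partial_nu(x)>0\qquad\text{for all }x\in\R^n,
\]
and $u$ is not one-dimensional.
\end{theorem}

If $G$ is unbounded, then $f\in C^\infty(\R)$. Thus boundedness in \cite[Theorem 1.1]{CNV} cannot be replaced by any bound $|u(x)|\le G(|x|)$ with $G\to\infty$, however slowly. The choice $G\equiv1$ gives a bounded counterexample, with $f$ smooth on the range of $u$ and singular only at $\sup u$.

The proofs in \cite{CNV,FNP} pass through a stability inequality, which involves $f'(u)$. We use instead the fact that $u_1\nabla u_i-u_i\nabla u_1$ is divergence free, and test this identity with the angle of the gradient. For smooth solutions of the Euclidean equation the identity goes back to \cite{BCN,GG,AC}, and the angle was used in \cite{F} and, for steady Euler flows, in \cite{HN,GXX}. The solution in Theorem \ref{counter} is a staircase in which each step is much steeper than all the previous ones. Each step then nearly minimizes the Gaussian perimeter, with the next step acting as an obstacle. Two tools of the construction are borrowed: the quantitative isoperimetric inequality of Barchiesi, Brancolini and Julin \cite{BBJ}, and the idea of working in a cone of monotone functions preserved by the resolvent \cite{ST,BNW}.

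\section{Notation}\label{secnot}

On $\R^n$ we write $\gamma$ both for the standard Gaussian measure and for its density. The standard facts recalled below can be found in \cite[Chapters 2, 3 and 5]{B}.

\subsection{The Wiener space}

Let $\gamma$ be a nondegenerate centered Gaussian measure on a separable Banach space $X$. Its Cameron--Martin space $H$ has scalar product $[\cdot,\cdot]$ and norm $|\cdot|$. The space $H$ is dense in $X$, its closed unit ball $B_H$ is compact in $X$, and translations by elements of $H$ preserve null sets. To $h\in H$ corresponds a measurable linear functional $\hat h$, determined up to null sets by $\hat h(x+l)=\hat h(x)+[h,l]$ for $l\in H$.

If $(h_j)$ is an orthonormal basis of $H$, the coordinates $x_j=\hat h_j(x)$ are independent standard Gaussian variables which generate the $\sigma$-algebra up to null sets. By the zero-one law, a measurable function which is independent of $x_j$ for each $j$ is a.e.\ constant. If this holds for each $j\ge2$, it is a function of $x_1$.

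\subsection{Sobolev spaces and differential operators}

The spaces $L^p(X)$ and $W^{k,2}(X)$ refer to $\gamma$, and $\nabla$ is the gradient along $H$. We write $v_j=\partial_jv=[\nabla v,h_j]$ and $\partial_j^*=\partial_j-x_j$, so that $-\partial_j^*$ is the adjoint of $\partial_j$. Likewise $-\divg$ is the adjoint of $\nabla$, and $\Dg=\divg\nabla$. Hessians are measured in the Hilbert--Schmidt norm. We use the following facts.
\begin{itemize}
\item[(S1)] The operators $\divg:W^{1,2}(X,H)\to L^2(X)$ and $\partial_j^*:W^{1,2}(X)\to L^2(X)$ are bounded. If $v\in W^{1,2}(X)$ and $\Dg v\in L^2(X)$ in the weak sense, then $v\in W^{2,2}(X)$. Smooth cylindrical functions are dense in $W^{k,2}(X)$.
\item[(S2)] The restriction of $v\in W^{k,2}(X)$ to almost every affine subspace parallel to a given finite dimensional subspace of $H$ is locally of class $W^{k,2}$. Its derivatives are the restrictions of those of $v$.
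\item[(S3)] If $v\in W^{1,2}(X)$, then $\nabla v=0$ a.e.\ on each level set of $v$. If $F$ is a primitive of a bounded Borel function $g$, then $F(v)\in W^{1,2}(X)$ and $\nabla F(v)=g(v)\nabla v$.
\end{itemize}

\subsection{Cut-off functions}

Fix a compact, convex, symmetric set $K\supset B_H$ with $\gamma(K)\ge3/4$. The union of the sets $kK$, $k\in\mathbb N$, is a linear subspace of positive measure, hence of full measure. We call a function \emph{localized} if it vanishes a.e.\ outside some $kK$. The next construction is standard.

\begin{lemma}\label{cutoff}
There are $\zeta_k\in W^{2,2}(X)$ with $0\le\zeta_k\le1$, $\zeta_k=1$ on $kK$, $\zeta_k=0$ outside $(2k+1)K$, and $|\nabla\zeta_k|+|\nabla^2\zeta_k|\le C$, where $C$ does not depend on $k$.
\end{lemma}

\begin{proof}
The function $g(x)=\int_X\one_{2kK}(x+y)\,d\gamma(y)$ is the image of a bounded function under the Ornstein-Uhlenbeck semigroup, so it belongs to $W^{2,2}(X)$. By the Cameron--Martin formula, $g_i(x)$ and $g_{ij}(x)$ are the scalar products in $L^2(X)$ of $\one_{2kK}(x+\cdot)$ with $y_i$ and with $y_iy_j-\delta_{ij}$. Bessel's inequality gives $|\nabla g|\le1$ and $|\nabla^2g|\le\sqrt2$.

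On $kK$ we have $g\ge\gamma(K)\ge3/4$. If $g(x)>1/4$, then $x+y\in2kK$ for some $y\in K$, so $x\in(2k+1)K$. Take $\zeta_k=\Theta(g)$, where $\Theta:\R\to[0,1]$ is smooth, vanishes on $(-\infty,1/4]$ and equals $1$ on $[3/4,\infty)$.
\end{proof}

We write $u\in W^{1,2}_\loc$ if $\zeta_ku\in W^{1,2}(X)$ for all $k$. The derivatives of $u$ are defined on $kK$ as those of $\zeta_ku$, which is consistent by (S3). When $X=\R^n$ these are the usual local notions.

\section{Proof of Theorem \ref{main}}

In order to cover Theorem \ref{Ltwo} as well, we work under local assumptions. Up to the end of Section \ref{secsym}, we suppose that $u\in W^{1,2}_\loc$, that $f(u)\in L^2(kK)$ for all $k$, that \eqref{weak} holds for all localized $\varphi\in W^{1,2}(X)$, and that \eqref{mono} holds. We choose the basis so that $h_1=w/|w|$. Hence $u_1\ge0$.

\subsection{The differentiated equation}

\begin{lemma}\label{reg}
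For every $k$ we have $\zeta_ku\in W^{2,2}(X)$. Moreover, for every $j$ and every localized $\psi\in W^{1,2}(X)$,
\begin{equation}\label{lin}
\int_X[\nabla u_j,\nabla\psi]+u_j\psi\,d\gamma=-\int_Xf(u)\,\partial_j^*\psi\,d\gamma .
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta=\zeta_k$ and $v=\zeta_{2k+1}u$, so that $v=u$ wherever $\zeta\neq0$. By Lemma \ref{cutoff}, $u\nabla\zeta=v\nabla\zeta\in W^{1,2}(X,H)$. Testing \eqref{weak} with $\zeta\varphi$, for $\varphi\in W^{1,2}(X)$, we find
\[
-\Dg(\zeta u)=\zeta f(u)-[\nabla u,\nabla\zeta]-\divg(u\nabla\zeta)\in L^2(X).
\]
The first claim follows from (S1). In particular $v\in W^{2,2}(X)$, and the same test functions show that $-\Dg v=f(u)$ a.e.\ on $kK$.

The commutation rule $\partial_j\Dg=(\Dg-1)\partial_j$ gives
\[
\int_X[\nabla v_j,\nabla\psi]+v_j\psi\,d\gamma=\int_X\Dg v\;\partial_j^*\psi\,d\gamma
\]
for smooth cylindrical functions. By (S1) this extends to $v\in W^{2,2}(X)$ and $\psi\in W^{1,2}(X)$. If $\psi$ vanishes outside $kK$, it is \eqref{lin}.
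\end{proof}

\subsection{A conservation law}

Fix $i\ge2$ and set
\[
J=u_1\nabla u_i-u_i\nabla u_1,\qquad \rho=(u_1^2+u_i^2)^{1/2},\qquad q=\big(|\nabla u_1|^2+|\nabla u_i|^2\big)^{1/2}.
\]
Then $|J|\le\rho q$, and $\rho,q\in L^2(kK)$ for all $k$.

\begin{lemma}\label{cons}
Let $\varphi\in W^{1,2}(X)\cap L^\infty(X)$ be localized, with $\rho|\nabla\varphi|\in L^2(X)$. Then $\int_X[J,\nabla\varphi]\,d\gamma=0$.
\end{lemma}

\begin{proof}
The functions $\varphi u_1$ and $\varphi u_i$ belong to $W^{1,2}(X)$. We apply \eqref{lin} with $j=i$, $\psi=\varphi u_1$, then with $j=1$, $\psi=\varphi u_i$, and subtract. This gives
\[
\int_X[J,\nabla\varphi]\,d\gamma=-\int_Xf(u)Z\,d\gamma,
\]
where
\[
Z=\partial_i^*(\varphi u_1)-\partial_1^*(\varphi u_i)=u_1\,\partial_i^*\varphi-u_i\,\partial_1^*\varphi .
\]
By (S1), $Z\in L^2(X)$. Choose $k$ such that $\varphi$, and hence $Z$, vanishes outside $kK$.

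Since $\partial_1^*$ and $\partial_i^*$ commute,
\[
\int_X Y_1\,\partial_i^*\varphi-Y_i\,\partial_1^*\varphi\,d\gamma=0
\]
for smooth cylindrical $Y,\varphi$, and therefore for all $Y,\varphi\in W^{1,2}(X)$. Take $Y=F_m(\zeta_ku)$, where $F_m$ is a primitive of $f_m=f\one_{\{|f|\le m\}}$. By (S3) we obtain $\int_Xf_m(u)Z\,d\gamma=0$. As $f(u)\in L^2(kK)$, we may let $m\to\infty$.
\end{proof}

\subsection{A geometric inequality}

The next estimate takes the place of the geometric Poincar\'e inequality of \cite{CNV}.

\begin{lemma}\label{angle}
Let $\eta\in W^{1,2}(X)$ be localized, with $0\le\eta\le1$ and $|\nabla\eta|$ bounded. Then
\begin{equation}\label{geo}
\int_{\{\rho>0\}}\frac{|J|^2}{\rho^2}\,\eta^2\,d\gamma\le\pi^2\int_X|\nabla u|^2|\nabla\eta|^2\,d\gamma .
\end{equation}
\end{lemma}

\begin{proof}
For $\eps>0$ let
\[
\theta=\arctan\frac{u_i}{u_1+\eps},\qquad D_\eps=(u_1+\eps)^2+u_i^2 .
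\]
Since $u_1\ge0$, we have $D_\eps\ge\rho^2+\eps^2$ and
\[
\nabla\theta=\frac{J+\eps\nabla u_i}{D_\eps},\qquad|\nabla\theta|\le\frac{q}{\sqrt{D_\eps}} .
\]
Thus $\varphi=\eta^2\theta$ is admissible in Lemma \ref{cons}, and $|\theta|\le\pi/2$ gives
\[
\int_X\frac{|J|^2}{D_\eps}\,\eta^2\,d\gamma\le\int_X\frac{\eps\rho}{\rho^2+\eps^2}\,q^2\eta^2\,d\gamma+\pi\int_X\eta|J||\nabla\eta|\,d\gamma .
\]
As $\eps\to0$, the first term on the right vanishes by dominated convergence. The left-hand side tends to that of \eqref{geo}, which is finite because $|J|\le\rho q$. The Cauchy--Schwarz inequality and $\rho\le|\nabla u|$ conclude the proof.
\end{proof}

\subsection{A symmetry result}\label{secsym}

We start in the plane. No equation is needed here.

\begin{lemma}\label{plane}
Let $v\in W^{2,2}_\loc(\R^2)$ satisfy $v_1\nabla v_2=v_2\nabla v_1$ a.e. Then $v$ is one-dimensional.
\end{lemma}

\begin{proof}
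We take $v$ continuous and nonconstant. The field $b=(-v_2,v_1)$ is divergence free and satisfies $b\cdot\nabla v=0$. The assumption says that $(b\cdot\nabla)b=0$.

Let $\Xi\in C_c^\infty(\R^2\times\R^2\times\R)$ and put $\Xi_t(z)=\Xi(z+tb(z),b(z),v(z))$. This function belongs to $W^{1,2}(\R^2)$ and has compact support, locally uniformly in $t$. The chain rule gives $\partial_t\Xi_t=b\cdot\nabla\Xi_t$. Hence $\int\Xi_t\,dz$ does not depend on $t$. If $\Xi\ge0$ is supported outside the closed set $\{(z,\xi,s):s=v(z)\}$, this integral vanishes at $t=0$, and so for all $t$. It follows that, for a.e.\ $z$,
\[
v(z+tb(z))=v(z)
\]
for all rational $t$, and by continuity for all real $t$.

Thus a.e.\ point $z$ of $\{b\ne0\}$ lies on a line, parallel to $b(z)$, along which $v$ is constant. Suppose that two of these lines are not parallel. Every line meets one of the two, so $v$ takes a single value a.e.\ in $\{b\neq0\}$. This is impossible, since $\nabla v=0$ a.e.\ on a level set. Therefore $\nabla v$ is a.e.\ parallel to a fixed vector.
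\end{proof}

\begin{proposition}\label{sym}
Suppose that there are functions $\eta_k$ as in Lemma \ref{angle} such that
\begin{equation}\label{par}
\eta_k\to1\quad\text{a.e.},\qquad\int_X|\nabla u|^2|\nabla\eta_k|^2\,d\gamma\to0 .
\end{equation}
Then \eqref{oned} holds for a unit vector $h\in H$ and a nondecreasing $U\in C^1(\R)$.
\end{proposition}

\begin{proof}
By \eqref{geo} and Fatou's lemma,
\begin{equation}\label{Jzero}
u_1\nabla u_i=u_i\nabla u_1\quad\text{a.e., for every }i .
\end{equation}
Fix $i\ge2$. Since $kK+RB_H\subset(k+R)K$, Lemma \ref{reg} and (S2) show that $u$ is of class $W^{2,2}_\loc$ on almost every plane parallel to $h_1$ and $h_i$. By Lemma \ref{plane}, on almost every such plane either $u_1=0$, or $u$ is a nonconstant function of $x_1+\sigma_ix_i$ for some number $\sigma_i$.

Consider the set of points $x$ such that $u$ is nonconstant on the line $x+\R h_1$. It is independent of $x_1$ and, by the above alternative, of each $x_i$. It has positive measure by \eqref{mono}, hence full measure. So the second case occurs on almost every plane, and
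\[
u_i=\sigma_iu_1\quad\text{a.e.},
\]
where $\sigma_i$ is a measurable function independent of $x_1$ and $x_i$.

Let $j\ne1,i$. We claim that
\begin{equation}\label{transp}
\partial_ju_i=\sigma_j\,\partial_1u_i\quad\text{a.e.}
\end{equation}
On $\{u_1>0\}$ this is the $i$-th component of \eqref{Jzero}, written for the index $j$. On $\{u_1=0\}$ we have $u_i=0$, so both sides vanish by (S3). By \eqref{transp}, on almost every plane parallel to $h_1$ and $h_j$, both $u_i$ and $u_1\not\equiv0$ are functions of $x_1+\sigma_jx_j$. On that plane their ratio $\sigma_i$ depends only on $x_j$, so it is constant. Thus $\sigma_i$ is independent of every coordinate, and it is a constant by the zero-one law.

With $\sigma_1=1$, we have $\sum_i\sigma_i^2<\infty$, because $|\nabla u|$ is finite a.e.\ on $\{u_1>0\}$. Hence $\nabla u=|\nabla u|\,h$ for a fixed unit vector $h\in H$. Completing $h$ to an orthonormal basis and using (S2) and the zero-one law, we get $u=U(\hat h)$, with $U\in W^{2,2}_\loc(\R)$ nondecreasing.
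\end{proof}

\subsection{Proofs of Theorem \ref{main}, Corollary \ref{cor} and Theorem \ref{Ltwo}}

\begin{proof}[Proof of Theorem \ref{main}]
The functions $\eta_k=\zeta_k$ satisfy \eqref{par}, since
\[
\int_X|\nabla u|^2|\nabla\zeta_k|^2\,d\gamma\le C\int_{X\setminus kK}|\nabla u|^2\,d\gamma\to0 .
\]
So \eqref{oned} follows from Proposition \ref{sym}.

Assume that $u$ is continuous, and pick $c\in(\inf U,\sup U)$. The open set $\{u>c\}$ contains a ball $B(x_0,2r)$ of $X$, and there is $t_0\in\R$ such that $\hat h>t_0$ a.e.\ in this ball. Choose $M$ such that $B(x_0,r)\cap\{\hat h\le M\}$ has positive measure. If $l\in H$ and $\|l\|_X<r$, then for a.e.\ $x$ in this set
\[
t_0<\hat h(x+l)\le M+[h,l].
\]
Hence $[h,\cdot]$ is bounded for the norm of $X$ and extends to some $\omega\in X^*$, so that $\hat h=\langle\omega,\cdot\rangle$ a.e. The continuous functions $u$ and $U(\langle\omega,\cdot\rangle)$ agree a.e., and therefore everywhere.
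\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Test \eqref{weak} with $\zeta_k\psi(\hat h)$, where $\psi\in C_c^\infty(\R)$, and let $k\to\infty$. This gives the ordinary differential equation. The function $U'\ge0$ then solves a linear second order equation with locally bounded coefficients. It is not identically zero, so it has no double zero, and thus no zero at all.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Ltwo}]
We show that \eqref{quad} holds. Constants may depend on $n$, $f$ and $\|u\|_{L^2_\gamma}$. For $R\ge1$ let $\eta=\min\{1,(R+1-|x|)_+\}$ and $v=\eta u\sqrt\gamma$. Testing \eqref{ou} with $\eta^2u$ gives
\[
I:=\int|\nabla(\eta u)|^2\,d\gamma=\int u^2|\nabla\eta|^2+\eta^2uf(u)\,d\gamma .
\]
Where $\eta>0$ we have $2+u^2\le(2+v^2)/(\eta^2\gamma)$, $\eta^2\log\eta^{-2}\le1$ and $\log\gamma^{-1}\le CR^2$. Hence \eqref{flog} yields
\[
I\le CR^2+C\int v^2\log(2+v^2)\,dx\le C_\eps R^2+\eps\int|v|^{2+4/n}\,dx
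\]
for every $\eps>0$. Since $\int v^2\,dx\le C$, the Gagliardo--Nirenberg inequality gives
\[
\int|v|^{2+4/n}\,dx\le C\int|\nabla v|^2\,dx\le CI+CR^2 .
\]
Choosing $\eps$ small we get $I\le CR^2$, and \eqref{quad} follows.

As in \cite{FNP}, take $\eta_k=1$ in $B_k$, $\eta_k=2-\log|x|/\log k$ in $B_{k^2}\setminus B_k$, and $\eta_k=0$ elsewhere. Summing \eqref{quad} over dyadic annuli gives $\int|\nabla u|^2|\nabla\eta_k|^2\,d\gamma\le C/\log k$. So Proposition \ref{sym} applies.
\end{proof}

\section{Monotone solutions which are not one-dimensional}

This section proves Theorem \ref{counter}. It suffices to treat $n=2$, since one can then add dummy variables. We write $z=(x,y)$ for points of $\R^2$, and
\[
\phi(t)=\frac{e^{-t^2/2}}{\sqrt{2\pi}},\qquad\Psi(t)=\int_t^\infty\phi(s)\,ds,\qquad P(E)=\int_{\partial^*E}\gamma\,d\mathcal H^1 .
\]
The set $S_b=\{|x|>b\}$, $b>0$, has $\gamma(S_b)=2\Psi(b)$ and $P(S_b)=2\phi(b)$.

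Let $\cC$ be the class of functions which are even in $x$, nondecreasing in $|x|$ and nondecreasing in $y$, up to null sets. It is a convex cone, closed under maxima, minima, composition with nondecreasing functions, and a.e.\ limits. For a set $E$ we write $E\in\cC$ if $\one_E\in\cC$.

\subsection{An isoperimetric problem with an obstacle}

We use the Main Theorem of \cite{BBJ}, combined with the formula for the excess stated after it. It says that there is an absolute constant $C$ such that every $F\subset\R^2$ with $P(F)<\infty$, $\gamma(F)=\Psi(b)$ and outer normal $\nu$ satisfies
\begin{equation}\label{bbj}
\min_{|e|=1}\int_{\partial^*F}|\nu-e|^2\,\gamma\,d\mathcal H^1\le C(1+b^2)\big(P(F)-\phi(b)\big).
\end{equation}

\begin{lemma}\label{iso}
For every $B>1$ there is $\delta(B)\in(0,1]$ with the following property. Let $1\le b<b'\le B$ and $b'-b\le\delta(B)$. If $E\in\cC$ satisfies
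\[
E\supset S_{b'},\qquad\gamma(E)=\gamma(S_b),\qquad P(E)\le P(S_b),
\]
then $E=S_b$ up to a null set.
\end{lemma}

\begin{proof}
Constants in this proof depend only on $B$. Write $E=\{|x|>g(y)\}$, where $g:\R\to[0,b']$ is nonincreasing. Let $a=\inf\{y:g(y)=0\}$, with $a=+\infty$ if $g>0$ everywhere. The set $F=E\cap\{x>0\}$ has $\gamma(F)=\Psi(b)$ and
\[
P(F)=\tfrac12P(E)+\phi(0)\Psi(a)\le\phi(b)+\phi(0)\Psi(a).
\]
By \eqref{bbj} there is a unit vector $e=(e_1,e_2)$ such that
\begin{equation}\label{exc}
\int_{\partial^*F}|\nu-e|^2\,\gamma\,d\mathcal H^1\le C\Psi(a).
\end{equation}
If $a=+\infty$, then $F$ is a half-plane containing $\{x>b'\}$, so $F=\{x>b\}$ and we are done.

Suppose that $a<+\infty$. For every $y_0\in\R$,
\[
\delta\ge\Psi(b)-\Psi(b')=\int_\R\big(\Psi(g(y))-\Psi(b')\big)\phi(y)\,dy\ge\big(\Psi(g(y_0))-\Psi(b')\big)\Psi(y_0).
\]
Letting $y_0\downarrow a$ we get $\Psi(a)\le C\delta$, so $a$ is as large as we wish if $\delta$ is small. Taking $y_0=0$ we get $b'-g(0)\le C\delta$. Hence, for small $\delta$,
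\begin{equation}\label{bend}
2g(0)-g(-a)\ge b'-C\delta\ge\tfrac12 .
\end{equation}

Complete the graph $\{x=g(y)\}$ by horizontal segments at the jumps, and let $\Gamma$ be its arc joining $(g(-a),-a)$ to $(0,a)$. This monotone curve lies in $[0,B]\times[-a,a]$ and is $\mathcal H^1$-a.e.\ contained in $\partial^*F$. Moreover
\[
\int_\Gamma\gamma^{-1}\,d\mathcal H^1\le C\Big(Be^{a^2/2}+\int_{-a}^ae^{y^2/2}\,dy\Big)\le Ce^{a^2/2}.
\]
The derivative of $z\cdot e$ with respect to arc length on $\Gamma$ is at most $|\nu-e|$ in absolute value. By \eqref{exc}, the Cauchy--Schwarz inequality and $\Psi(a)\le e^{-a^2/2}/a$, the oscillation of $z\cdot e$ on $\Gamma$ is at most $Ca^{-1/2}$. Applied to the points $(0,a)$, $(g(0),0)$ and $(g(-a),-a)$, this gives
\[
|ae_2-g(0)e_1|\le Ca^{-1/2},\qquad\big(2g(0)-g(-a)\big)|e_1|\le Ca^{-1/2}.
\]
The first inequality yields $|e_2|\le C/a$. The second, with \eqref{bend}, yields $|e_1|\le Ca^{-1/2}$. For large $a$ this contradicts $|e|=1$.
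\end{proof}

Set $b_0=2$ and $b_{j+1}=b_j+\delta(\lfloor b_j\rfloor+2)$. Then $b_j\to\infty$, and Lemma \ref{iso} applies to each pair $b_j<b_{j+1}$. Define
\[
A_0=S_2\cup\{y>0\},\qquad A_j=S_{b_j}\ \ (j\ge1),\qquad m_j=\gamma(A_j),\qquad p_j=P(A_j).
\]

\begin{corollary}\label{stab}
For every $j\ge1$ and $\eps>0$ there is $\tau>0$ such that $\gamma(E\triangle A_j)\le\eps$ whenever $E\in\cC$ satisfies
\[
\gamma(A_{j+1}\setminus E)\le\tau,\qquad|\gamma(E)-m_j|\le\tau,\qquad P(E)\le p_j+\tau .
\]
\end{corollary}

\begin{proof}
Sets of bounded Gaussian perimeter are relatively compact in $L^1_\gamma$, and $P$ is lower semicontinuous. So a sequence of counterexamples with $\tau\to0$ would have a limit point contradicting Lemma \ref{iso}.
\end{proof}

\subsection{A sequence of variational problems}

Put $b_j=0$ for $j<0$, and define the levels
\begin{equation}\label{levels}
t_j=(1-2^{-j})\,G(b_{j-3}),\qquad j\ge0 .
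\end{equation}
They increase strictly from $t_0=0$ to $G_\infty$. We also write
\[
d_j=t_{j+1}-t_j,\qquad t_j^*=\frac{t_j+t_{j+1}}2,\qquad c_j=\frac{b_j+b_{j+1}}2,\qquad r_j(z)=\operatorname{dist}(z,A_j).
\]
Note that $-r_j\in\cC$.

The remaining parameters are chosen recursively, starting from $\tau_0=1/20$. Suppose that $\tau_j$ and $N_0,\dots,N_{j-1}$ are known, and let
\[
C_j=1+d_j^2+d_{j+1}^2\big(1+(c_j-b_j)^{-2}\big)+2\sum_{i<j}N_i .
\]

(a) For $\ell_j>0$ put $\mu_j=\gamma(\{0<r_j<\ell_j\})$ and $L_j=d_j^2\mu_j/\ell_j^2+C_j$. As $\ell_j\to0$ we have $\mu_j/\ell_j\to p_j$, and so $\mu_jL_j\to d_j^2p_j^2$. We can thus fix $\kappa_j\in(0,1/4)$ and $\ell_j$ such that
\begin{equation}\label{choice}
2\mu_j\le\tau_j,\qquad\frac{\sqrt{(1+2\kappa_j)\mu_jL_j}}{(1-2\kappa_j)d_j}\le p_j+\tau_j .
\end{equation}

(b) Let $N_j=L_j/(\kappa_j\mu_j)^2$. Fix $R_j\ge b_j$ with $N_j\Psi(R_j-2)^2\le1$, and set
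\[
D_j=\{|x|\le c_j,\ y\le R_j\}.
\]

(c) Fix $\eps_{j+1}>0$ such that
\begin{equation}\label{epsj}
\eps_{j+1}<\min\Big\{\tau_j,\ \frac{m_{j+1}}2,\ \gamma\big(\{c_j<|x|<b_{j+1},\ y>R_j\}\big)\Big\}.
\end{equation}
Then fix $\tau_{j+1}\in(0,\eps_{j+1}/2]$ for which Corollary \ref{stab} holds with index $j+1$ and $\eps=\eps_{j+1}/2$. This completes the recursion.

Let $I_j=[t_j+\kappa_jd_j,\,t_{j+1}-\kappa_jd_j]$. Choose smooth nondecreasing functions $\chi_j^\pm:\R\to[0,1]$ such that $\chi_j^-$ passes from $0$ to $1$ in $[t_j,\min I_j]$, and $\chi_j^+$ passes from $0$ to $1$ in $[\max I_j,t_{j+1}]$.

Now fix $k\ge1$. Put $\Omega_j=\R^2$ for $j<k$ and $\Omega_k=A_k$. For $0\le j\le k$ define
\[
\Pi_j(u)=N_j\Big(\int\chi_j^-(u)\,d\gamma-m_j-\mu_j\Big)_+^2+N_j\Big(m_j-\int_{\Omega_j}\chi_j^+(u)\,d\gamma\Big)_+^2 ,
\]
so that $0\le\Pi_j\le2N_j$. We minimize
\[
\mathcal E_k(u)=\int|\nabla u|^2\,d\gamma+\sum_{j=0}^k\Pi_j(u)
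\]
over the closed convex set $\mathcal A_k=\{u\in W^{1,2}_\gamma(\R^2)\cap\cC:\ 0\le u\le t_{k+1}\}$. A minimizer $u^k$ exists, since $W^{1,2}_\gamma(\R^2)$ embeds compactly in $L^2_\gamma(\R^2)$.

\begin{lemma}\label{EL}
There are $\alpha_j^k,\beta_j^k\in[0,N_j]$ such that $\Dg u^k+f_k(z,u^k)=0$ weakly in $\R^2$, where
\[
f_k(z,s)=\sum_{j=0}^k\Big(\beta_j^k\,\one_{\Omega_j}(z)\,(\chi_j^+)'(s)-\alpha_j^k\,(\chi_j^-)'(s)\Big).
\]
In particular $u^k\in C^1(\R^2)$.
\end{lemma}

\begin{proof}
Write $u=u^k$. Let $\alpha_j^k$ and $\beta_j^k$ be $N_j$ times the first and the second positive part in $\Pi_j(u)$, respectively. Minimality gives
\begin{equation}\label{vi}
\int\nabla u\cdot\nabla(v-u)-f_k(z,u)(v-u)\,d\gamma\ge0\qquad\text{for all }v\in\mathcal A_k .
\end{equation}
Take $\Lambda>0$ so large that $\Lambda s+f_k(z,s)$ is nondecreasing in $s$. We have $f_k(\cdot,s)\in\cC$ for each $s$, and $f_k(z,0)=f_k(z,t_{k+1})=0$. Hence $g=\Lambda u+f_k(z,u)$ belongs to $\cC$ and takes values in $[0,\Lambda t_{k+1}]$.

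The Ornstein-Uhlenbeck semigroup $T_t$ preserves bounded functions in $\cC$. Indeed, by Mehler's formula it preserves evenness in $x$ and monotonicity in $y$. Monotonicity in $|x|$ is preserved because, for $a\ge0$ and $\sigma=\sqrt{1-e^{-2t}}$, the function
\[
T_t\one_{S_a}=\Psi\Big(\frac{a-e^{-t}x}{\sigma}\Big)+\Psi\Big(\frac{a+e^{-t}x}{\sigma}\Big)
\]
is nondecreasing in $|x|$. Therefore $v=(\Lambda-\Dg)^{-1}g=\int_0^\infty e^{-\Lambda t}T_tg\,dt$ belongs to $\mathcal A_k$. Testing its equation with $v-u$ and subtracting \eqref{vi}, we obtain
\[
\int|\nabla(v-u)|^2+\Lambda(v-u)^2\,d\gamma\le0 .
\]
So $u=v$, which is the claimed equation.
\end{proof}

\subsection{Estimates independent of $k$}

\begin{proposition}\label{est}
Let $0\le j\le k$ and $u=u^k$. Then:
\begin{itemize}
\item[(i)] $u\le t_{j+1}^*$ in $D_j$;
\item[(ii)] there is $s\in I_j$ with $P(\{u>s\})\le p_j+\tau_j$ and $|\gamma(\{u>s\})-m_j|\le\tau_j$;
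\item[(iii)] if $j\ge1$, then $\gamma(\{u>t_j^*\}\triangle A_j)\le\eps_j$.
\end{itemize}
\end{proposition}

\begin{proof}
We argue by downward induction on $j$. So either $j=k$, or (iii) is known for $j+1$.

\smallskip
\emph{Step 1: proof of} (i). If $j=k$, this follows from $u\le t_{k+1}$. If $j<k$ and $u>t_{j+1}^*$ at a point of $D_j$, then the same holds in all of $\{|x|\ge c_j,\ y\ge R_j\}$, because $u\in\cC$. By \eqref{epsj}, this contradicts (iii) for $j+1$.

\smallskip
\emph{Step 2: an energy bound.} We claim that
\begin{equation}\label{energy}
\int_{\{u\le t_{j+1}\}}|\nabla u|^2\,d\gamma+\Pi_j(u)\le L_j .
\end{equation}
Let $\lambda(s)=\min\{s_+,1\}$ and
\begin{align*}
V=t_j&+d_j\max\big\{\lambda(1-r_j/\ell_j),\ \lambda(y-R_j+2)\big\}\\
&+d_{j+1}\max\Big\{\lambda\Big(\frac{|x|-b_j}{c_j-b_j}\Big),\ \lambda(y-R_j+1)\Big\}.
\end{align*}
The function $V$ is Lipschitz and belongs to $\cC$. It equals $t_{j+2}$ outside $D_j$, it is at least $t_{j+1}$ on $A_j$, and it equals $t_j$ on $\{r_j\ge\ell_j,\ y\le R_j-2\}$. The second maximum vanishes unless the first equals $1$, so
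\[
\int|\nabla V|^2\,d\gamma\le d_j^2\Big(\frac{\mu_j}{\ell_j^2}+1\Big)+d_{j+1}^2\big(1+(c_j-b_j)^{-2}\big).
\]
We compare $u$ with
\[
\tilde u=\min\big\{\bar u,\ V+(u-t_{j+2})_+\big\},\qquad\text{where }\bar u=\max\{u,t_{j+1}\}.
\]
Clearly $\tilde u\in\mathcal A_k$. Outside $D_j$ we have $\tilde u=\bar u$. In $D_j$ we have $\tilde u=\min\{\bar u,V\}$ by (i). Hence
\[
\int|\nabla\tilde u|^2\,d\gamma\le\int_{\{u>t_{j+1}\}}|\nabla u|^2\,d\gamma+\int|\nabla V|^2\,d\gamma .
\]

We now estimate the penalties. For $i>j$ we have $\chi_i^-(\tilde u)\le\chi_i^-(\bar u)=\chi_i^-(u)$. Moreover $\chi_i^+(\tilde u)=\chi_i^+(u)$, since both sides vanish in $D_j$ by (i). Thus $\Pi_i(\tilde u)\le\Pi_i(u)$. For $i=j$ we have $\chi_j^+(\tilde u)=1$ on $A_j\subset\Omega_j$, and
\[
\int\chi_j^-(\tilde u)\,d\gamma\le m_j+\mu_j+\Psi(R_j-2).
\]
So $\Pi_j(\tilde u)\le1$ by the choice of $R_j$. For $i<j$ we use $\Pi_i(\tilde u)\le2N_i$. The inequality $\mathcal E_k(u)\le\mathcal E_k(\tilde u)$ now gives \eqref{energy}.

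\smallskip
\emph{Step 3: proof of} (ii). By \eqref{energy} and the choice of $N_j$, both positive parts in $\Pi_j(u)$ are at most $\kappa_j\mu_j$. Hence
\begin{equation}\label{vol}
\begin{split}
\gamma(\{u\ge\min I_j\})&\le m_j+(1+\kappa_j)\mu_j,\\
\gamma(\Omega_j\cap\{u>\max I_j\})&\ge m_j-\kappa_j\mu_j .
\end{split}
\end{equation}
It follows that $\gamma(\{u\in I_j\})\le(1+2\kappa_j)\mu_j\le\tau_j$, and that $|\gamma(\{u>s\})-m_j|\le\tau_j$ for all $s\in I_j$. The coarea formula, the Cauchy--Schwarz inequality and \eqref{energy} give
\[
\int_{I_j}P(\{u>s\})\,ds=\int_{\{u\in I_j\}}|\nabla u|\,d\gamma\le\sqrt{(1+2\kappa_j)\mu_jL_j}.
\]
Since $I_j$ has length $(1-2\kappa_j)d_j$, (ii) follows from \eqref{choice}.

\smallskip
\emph{Step 4: proof of} (iii). Let $E=\{u>s\}\in\cC$, with $s$ as in (ii). We have $\gamma(A_{j+1}\setminus E)\le\tau_j$. For $j<k$ this follows from (iii) for $j+1$ and $\eps_{j+1}<\tau_j$. For $j=k$ it follows from \eqref{vol}, since $A_{k+1}\subset A_k=\Omega_k$. By Corollary \ref{stab}, $\gamma(E\triangle A_j)\le\eps_j/2$. Finally, $E$ and $\{u>t_j^*\}$ differ by a subset of $\{u\in I_j\}$, which has measure at most $\tau_j\le\eps_j/2$.
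\end{proof}

\subsection{Proof of Theorem \ref{counter}}

Along a subsequence, $\alpha_j^k\to\alpha_j$ and $\beta_j^k\to\beta_j$ for every $j$. Define
\[
f=\sum_{j\ge0}\Big(\beta_j(\chi_j^+)'-\alpha_j(\chi_j^-)'\Big).
\]
The $j$-th term is supported in $[t_j,t_{j+1}]$, so $f\in C^\infty((-\infty,G_\infty))$.

For $k\ge j+2$, Proposition \ref{est}(i) gives $0\le u^k\le t_{j+1}^*$ in $D_j\supset B_{b_j}$. There, only the terms of $f_k$ with index at most $j+1$ contribute, and they do not depend on $z$. By Lemma \ref{EL} and interior elliptic estimates, a further subsequence converges in $C^2_\loc(\R^2)$ to a smooth solution $u\in\cC$ of \eqref{ou}. For $j\ge0$ and $b_{j-1}\le|z|<b_j$, \eqref{levels} gives
\[
0\le u(z)\le t_{j+1}^*<t_{j+2}<G(b_{j-1})\le G(|z|).
\]

We next show that $u$ depends on $x$. By Proposition \ref{est}(iii), Fatou's lemma and \eqref{epsj},
\[
\gamma(A_2\cap\{u<t_2^*\})\le\eps_2<\frac{m_2}2=\gamma(A_2\cap\{y<0\}).
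\]
So there is a point with $y<0$ at which $u(x,y)\ge t_2^*$, whereas $u(0,y)\le t_1^*$ because $(0,y)\in D_0$. Both partial derivatives of $u$ solve
\[
\Dg v+(f'(u)-1)v=0 .
\]
The strong maximum principle therefore gives $\partial_xu>0$ in $\{x>0\}$. In particular, all level sets of $u$ are null.

We now show that $u$ depends on $y$. Let $s_k$ be the level given by Proposition \ref{est}(ii) for $u^k$ and $j=0$. We may assume that $s_k\to s$. Then $\{u^k>s_k\}\to E=\{u>s\}$ in measure. We have
\[
m_0=\tfrac12+\Psi(2)\in(0.52,0.53),\qquad p_0=\phi(0)\big(1-2\Psi(2)\big)+\phi(2)<0.44 .
\]
Since $\tau_0=1/20$, it follows that $0.47<\gamma(E)<0.58$ and $P(E)<0.49$. If $u$ were independent of $y$, then $E=S_b$ for some $b>0$. As $2\Psi(3/4)<0.46$, we would have $b<3/4$, and so $P(E)>2\phi(3/4)>0.6$, a contradiction.

Hence $\partial_yu\ge0$ does not vanish identically. By the strong maximum principle $\partial_yu>0$ in $\R^2$, and consequently $u>0$. The gradient of $u$ is vertical and nonzero on $\{x=0\}$, and it is not vertical on $\{x>0\}$. So $u$ is not one-dimensional. \qed

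\begin{remark}
By Theorem \ref{main}, the solution just constructed has infinite Dirichlet energy, although for slowly growing $G$ it lies in $L^p_\gamma$ for all $p<\infty$. Two points are not settled here. The construction gives no useful bound on $f$, so we do not know how far \eqref{flog} can be relaxed in Theorem \ref{Ltwo}. Nor do we know whether Theorem \ref{main} extends to solutions which are not locally bounded and for which $f(u)$ is only locally integrable.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AC} L. Ambrosio, X. Cabr\'e, \emph{Entire solutions of semilinear elliptic equations in $\R^3$ and a conjecture of De Giorgi}, J. Amer. Math. Soc. 13 (2000), 725--739.

\bibitem{BBJ} M. Barchiesi, A. Brancolini, V. Julin, \emph{Sharp dimension free quantitative estimates for the Gaussian isoperimetric inequality}, Ann. Probab. 45 (2017), 668--697; arXiv:1409.2106.

\bibitem{BCN} H. Berestycki, L. Caffarelli, L. Nirenberg, \emph{Further qualitative properties for elliptic equations in unbounded domains}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 25 (1997), 69--94.

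\bibitem{B} V. I. Bogachev, \emph{Gaussian Measures}, Amer. Math. Soc., Providence, 1998.

\bibitem{BNW} D. Bonheure, B. Noris, T. Weth, \emph{Increasing radial solutions for Neumann problems without growth restrictions}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 29 (2012), 573--588.

\bibitem{CNP} A. Cesaroni, M. Novaga, A. Pinamonti, \emph{One-dimensional symmetry for semilinear equations with unbounded drift}, Commun. Pure Appl. Anal. 12 (2013), 2203--2211.

\bibitem{CNV} A. Cesaroni, M. Novaga, E. Valdinoci, \emph{A symmetry result for the Ornstein-Uhlenbeck operator}, Discrete Contin. Dyn. Syst. 34 (2014), 2451--2467; arXiv:1204.0880.

\bibitem{DG} E. De Giorgi, \emph{Convergence problems for functionals and operators}, in: Recent Methods in Nonlinear Analysis (Rome, 1978), Pitagora, Bologna, 1979, 131--188.

\bibitem{DKW} M. del Pino, M. Kowalczyk, J. Wei, \emph{On De Giorgi's conjecture in dimension $N\ge9$}, Ann. of Math. 174 (2011), 1485--1569.

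\bibitem{EH} K. Ecker, G. Huisken, \emph{Mean curvature evolution of entire graphs}, Ann. of Math. 130 (1989), 453--471.

\bibitem{F} A. Farina, \emph{One-dimensional symmetry for solutions of quasilinear equations in $\R^2$}, Boll. Unione Mat. Ital. Sez. B 6 (2003), 685--692.

\bibitem{FNP} A. Farina, M. Novaga, A. Pinamonti, \emph{Symmetry results for nonlinear elliptic operators with unbounded drift}, NoDEA Nonlinear Differential Equations Appl. 21 (2014); arXiv:1306.1313.

\bibitem{GG} N. Ghoussoub, C. Gui, \emph{On a conjecture of De Giorgi and some related problems}, Math. Ann. 311 (1998), 481--491.

\bibitem{GXX} C. Gui, C. Xie, H. Xu, \emph{On a classification of steady solutions to two-dimensional Euler equations}, arXiv:2405.15327.

\bibitem{HN} F. Hamel, N. Nadirashvili, \emph{A Liouville theorem for the Euler equations in the plane}, Arch. Ration. Mech. Anal. 233 (2019), 599--642.

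\bibitem{NPS} M. Novaga, D. Pallara, Y. Sire, \emph{A symmetry result for degenerate elliptic equations on the Wiener space with nonlinear boundary conditions and applications}, Discrete Contin. Dyn. Syst. Ser. S 9 (2016).

\bibitem{O} OpenAI, \emph{A positive resolution of De Giorgi's conjecture in dimension eight}, preprint, 2026, github.com/openai/math.

\bibitem{S} O. Savin, \emph{Regularity of flat level sets in phase transitions}, Ann. of Math. 169 (2009), 41--78.

\bibitem{ST} E. Serra, P. Tilli, \emph{Monotonicity constraints and supercritical Neumann problems}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 28 (2011), 63--74.

\bibitem{W} L. Wang, \emph{A Bernstein type theorem for self-similar shrinkers}, Geom. Dedicata 151 (2011), 297--303.

\end{thebibliography}

\end{document}
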